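\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand\RR{\mathbb R}
\newcommand\EE{\mathbb E}
\newcommand\BB{\mathbb B}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\CIc{\mathcal C_c^\infty}
\newcommand\dom{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\dF{\dot{\mathcal F}}
\newcommand\dH{\dot{\mathcal H}}
\newcommand\dG{\dot{\mathcal G}}
\newcommand\cM{\mathcal M}
\newcommand\cS{\mathcal S}
\newcommand\sP{\mathsf P}
\newcommand\sQ{\mathsf Q}
\newcommand\sR{\mathsf R}
\newcommand\sN{\mathsf N}
\newcommand\sK{\mathsf K}
\newcommand\sj{\mathsf j}
\newcommand\sfc{\mathsf c}
\newcommand\sw{\mathsf w}
\newcommand\bu{\mathbf u}
\newcommand\bv{\mathbf v}
\newcommand\comp{{\mathrm{comp}}}
\newcommand\loc{{\mathrm{loc}}}
\DeclareMathOperator\WF{WF}
\DeclareMathOperator\Op{Op}
\DeclareMathOperator\supp{supp}
\newcommand\Opb{\Op_{\mathrm b}}
\newcommand\WFb{\WF_{\mathrm b}}
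\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\ang[1]{\langle #1\rangle}
\newcommand\form[1]{\langle\!\langle #1\rangle\!\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Diffraction on edge manifolds]{A short proof of the diffractive and
geometric theorems on edge manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Melrose, Vasy and Wunsch on waves
meeting an edge: singularities follow generalized broken bicharacteristics
and, under the nonfocusing condition, the strongest of them leave the edge
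only along geometric rays. The first statement comes from the positivity of
a finite-dimensional quadratic form, in every fiber dimension at once. The
second is reduced by duality to a single estimate at distance more than
$h^{1-\ep}$ from the edge, where $h$ is the wavelength. Only the ordinary
semiclassical calculus is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

This paper contains self-contained proofs of the three propagation theorems
of Melrose, Vasy and Wunsch \cite[Theorems 1.1--1.3]{MVW}. We first recall
what they say.

Let $X$ be a manifold whose boundary fibers over a manifold $Y$, with
closed fiber $Z$ of dimension $f$. Fix a collar with boundary defining
function $x$. Let $y$ be local coordinates on $Y$, and let $z\in Z$ be the
fiber variable in a local trivialization. An \emph{edge metric} is a
Riemannian metric on $X^\circ$ which near the boundary has the form
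\begin{equation}\label{eq:metric}
g=dx^2+g_Y(y,dy)+x^2g_Z(y,z,dz)+xg'.
\end{equation}
Here $g_Y$ and $g_Z$ are positive definite, and $g'$ is a quadratic form in
$dx$, $dy$, $x\,dz$ with coefficients smooth up to $x=0$. Let $\Delta\ge0$
be the Friedrichs Laplacian, and let $\dom_m$ be the domain of
$(1+\Delta)^{m/2}$, defined by duality when $m<0$. On $M=\RR_t\times X$
put $\Box=\pa_t^2+\Delta$. A solution of $\Box u=0$ is \emph{admissible} if
$u\in\mathcal C(\RR;\dom_m)$ for some $m$.

Set $w=(t,y)$ and $\omega=(\tau,\eta)$, and write covectors as
\[
\xi\,dx+\omega\cdot dw+x\,\zeta\cdot dz .
\]
Allowing $x=0$ in these coordinates extends $T^*M^\circ$ to a bundle $\EE$
over $M$, on which the symbol of $\Box$ is smooth:
\[
p=\xi^2+|\zeta|^2+p_0+O(x),\qquad p_0=|\eta|^2-\tau^2 .
\]
Complex conjugation reverses covectors, so it suffices to treat $\tau<0$.
Let $\Sigma=\{p=0,\ \tau=-1\}\subset\EE$. Identifying the points of
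$\Sigma\cap\{x=0\}$ with the same $(w,\eta)$ gives the \emph{compressed
characteristic set} $\dot\Sigma$. Over the boundary it consists of the
\emph{hyperbolic set} $\dH$, where $|\eta|<1$, and the \emph{glancing set}
$\dG$, where $|\eta|=1$.

For $q\in\dH$ and $z\in Z$, one bicharacteristic arrives at $q$ through the
point $z$ of the fiber, and one departs from there
(\S\ref{sec:edge}). Their segments over $0<|t-t(q)|<T$, with $T$ small, are
the incoming and outgoing \emph{rays} $\cF_{I,q,z}$ and $\cF_{O,q,z}$. The
unions over $z\in Z$ are denoted $\dF_{I,q}$ and $\dF_{O,q}$.

\begin{theorem}\label{thm:diff}
If $u$ is admissible, $q\in\dH$ and $s\in\RR\cup\{\infty\}$, then
\[
\dF_{I,q}\cap\WF^s(u)=\emptyset\ \Longrightarrow\
\dF_{O,q}\cap\WF^s(u)=\emptyset .
\]
\end{theorem}

To include glancing points, we extend $\WF^s(u)$ to a closed set
$\WFb^s(u)\subset\dot\Sigma$. Over the boundary it records the failure of
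conormal regularity of $(u,du)$; see Definition~\ref{def:W} and
\S\ref{sec:elliptic}.

\begin{theorem}\label{thm:gbb}
If $u$ is admissible and $s\in\RR\cup\{\infty\}$, then $\WFb^s(u)$ is a
union of maximally extended generalized broken bicharacteristics.
\end{theorem}

As $q$ varies, the rays and their dilates sweep out a conic submanifold
$\cF$ of $T^*M^\circ$. Let $\cM$ be the set of properly supported classical
pseudodifferential operators of order one on $M^\circ$ whose principal
symbols vanish on $\cF$. As in \cite[Definition 4.2]{MVW}, we call $u$
\emph{nonfocusing relative to $H^s$} at $\rho\in\cF$ if, microlocally near
$\rho$, it is a finite sum of terms
\[
A_1\cdots A_jG,\qquad j\ge0,\quad A_i\in\cM,\quad G\in H^s_\loc(M^\circ).
\]
For a given $q$, two points of $Z$ are \emph{geometrically related} if a
geodesic of length $\pi$ for the metric $g_Z$ over $y(q)$ joins them.

\begin{theorem}\label{thm:geom}
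Let $q\in\dH$ and $z\in Z$. Let $u$ be admissible and nonfocusing relative
to $H^s$ at each point of $\dF_{I,q}$. If
$\cF_{I,q,z'}\cap\WF^s(u)=\emptyset$ for every $z'$ geometrically related
to $z$, then
\[
\cF_{O,q,z}\cap\WF^r(u)=\emptyset\quad\text{for all }r<s .
\]
\end{theorem}

\subsection{Previous results}

Propagation along generalized bicharacteristics is due to Melrose and
Sj\"ostrand \cite{MS} for smooth boundaries. For corners it is due to
Lebeau \cite{Le} in the analytic category and to Vasy \cite{Va} in the
smooth one. Cheeger and Taylor \cite{CT} computed the diffracted wave on a
product cone, and Melrose and Wunsch \cite{MW} proved
Theorems~\ref{thm:diff} and \ref{thm:geom} when $Y$ is a point.

The proof in \cite{MVW} has two halves. The first adapts Vasy's commutator
argument in the b-calculus. It needs separate constructions at hyperbolic
and at glancing points, and a special class of operators when $f=1$. The
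second identifies domains with weighted edge Sobolev spaces and uses
Mazzeo's edge calculus \cite{Ma} to carry coisotropic regularity through
the edge. Duality then shows that nonfocusing is carried through as well,
and two interpolations, made in a Fourier integral normal form, finish the
argument. The same scheme is followed for corners in \cite{MVW2}. For cone
points, Hintz \cite{Hi} combined it with a semiclassical cone calculus, and
thereby treated operators that are not symmetric.

\subsection{Proofs and plan of the paper}

There are two commutator estimates in this paper.

The first, in \S\ref{sec:reflection}, tests the weak form of the equation
with averages of dilations in $x$, translations in $w$ and functions of a
fixed Laplacian on $Z$. Commuting such an operator with the gradient
produces no term $x^{-1}u$. Hardy's inequality is therefore not needed, and
$f=1$ is not a special case. The estimate restricts the functions that can
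have a local maximum on $\WFb^s(u)$, and its hypothesis is checked at one
point by linear algebra. Theorems~\ref{thm:diff} and \ref{thm:gbb} follow
by arguments about ordinary differential equations.

The second, in \S\ref{sec:transport}, concerns waves of frequency $1/h$ in
the region $x\ge h^{1-1/k}$. After a dilation the ordinary semiclassical
calculus applies there. At the inner end of this region, $k$ angular
derivatives cost only $(x/h)^k\approx h^{-1}$, whatever the value of $k$.
So we need no information from closer to the edge, no description of the
domains, and no regularization. The estimate shows that a wave is
coisotropic along any ray to which no singularity is geometrically related
(\S\ref{sec:coiso}). We apply this to test solutions rather than to $u$,
and Theorem~\ref{thm:geom} follows in \S\ref{sec:geom}. The propagation of
coisotropic regularity and of nonfocusing through the edge is never used.

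Several ingredients are borrowed. The escape function $x\xi$, and the idea
of commuting through the Dirichlet form, come from \cite{Va}. The radial
point geometry, the near conservation of angular momentum, and the use of
duality and interpolation come from \cite{MW,MVW}; the method of test
modules is that of \cite{HMV}. Versions of Theorem~\ref{thm:coiso} appear
in \cite[\S13]{MVW} and, for cones, in \cite[Proposition 4]{BW}. Our two
quantizations are elementary parts of the b-calculus and of a calculus
like that of \cite{Hi}, where $h/x$ already serves as the effective Planck
constant. Studying a closed set through its exterior normals goes back to
Bony \cite{Bo}; see also \cite[\S8.5]{Ho}. The polygon in
\S\ref{sec:gbb} is the proximal aiming construction of control theory
\cite[\S4.2]{CLSW}.

No result of \cite{MVW} is assumed. We do not revisit its treatment of the
inhomogeneous equation or its application of Theorem~\ref{thm:geom} to
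Lagrangian data.

\section{Edge manifolds}\label{sec:edge}

Put
\[
H=\tfrac12H_p,\qquad V=xH,\qquad \sigma=x\xi,\qquad \lambda=x\zeta,
\]
so that $Ht=1$ on $\Sigma$. The coordinates canonically dual to $(x,w,z)$
are $(\xi,\omega,\lambda)$. Hamilton's equations show that $Hx$, $Hw$ and
$H\omega$ are smooth on $\EE$ and that, with $K=g_Z^{-1}$,
\begin{equation}\label{eq:V}
\begin{aligned}
Hx&=\xi+O(x),& V\xi&=|\zeta|^2+O(x),\\
Vz&=K\zeta+O(x),& V\zeta&=-\xi\zeta-\tfrac12\pa_z|\zeta|^2+O(x).
\end{aligned}
\end{equation}
Thus $V$ is smooth on $\EE$ and tangent to $x=0$. On compact sets,
\begin{equation}\label{eq:sigma}
H\sigma=\xi^2+|\zeta|^2+O(x),\qquad H|\lambda|^2=O(x|\lambda|).
\end{equation}
In particular $H\sigma\ge c>0$ near a point of $\dH$. At the points of
$\Sigma$ above $\dG$ we have $\xi=\zeta=0$, so that $V=0$, $Hx=H\sigma=0$
and $H(w,\eta)=\frac12H_{p_0}(w,\eta)$.

The field $V$ also vanishes on the \emph{radial set}
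$R=\{x=0,\ \zeta=0,\ \xi\ne0\}$. It is convenient not to impose $p=0$ here.

\begin{lemma}\label{lem:radial}
Each point of $R$ is the center of coordinates $(x,\alpha,\theta)$ on $\EE$
with $\alpha=\zeta+O(x)$ and
\begin{equation}\label{eq:normal}
\begin{gathered}
Vx=(\xi+O(x))\,x,\qquad V\alpha=\bigl(-\xi+O(x+|\alpha|)\bigr)\alpha,\\
V\theta=O(x+|\alpha|^2).
\end{gathered}
\end{equation}
Each nearby point of $R$ is the limit of exactly one integral curve of $H$
in $x>0$. These curves are smooth up to $x=0$ and foliate $\{\alpha=0\}$.
\end{lemma}

\begin{proof}
Let $\Theta=(w,z,\xi,\omega)$ and $\nu=\zeta/x$, and parametrize integral
curves by $x$. By \eqref{eq:V} their equations are
\[
\frac{d\Theta}{dx}=a(x,\Theta,\nu),\qquad
\frac{d}{dx}(x^2\nu)=x\,b(x,\Theta,\nu),
\]
where $a$ and $b$ are smooth and $b|_{x=0}$ is independent of $\nu$. Look
for $(\Theta,\nu)(sx)$ as a continuous function of $s\in[0,1]$ satisfying
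\[
\Theta(sx)=\Theta_0+x\int_0^sa\,ds',\qquad
\nu(sx)=s^{-2}\int_0^ss'\,b\,ds',
\]
with the integrands evaluated at $s'x$. At $x=0$ this system has a constant
solution, and its linearization is triangular with the identity on the
diagonal. The implicit function theorem gives a locally unique solution,
smooth in $(x,\Theta_0)$. The resulting curves fill an invariant manifold
$\zeta=x\nu_0(x,\Theta)$. Set $\alpha=\zeta-x\nu_0$.

Since $V\alpha$ vanishes where $\alpha=0$, it is a smooth matrix times
$\alpha$. By \eqref{eq:V} the matrix equals $-\xi$ on $R$. For $\theta$
take $(w,z+K\zeta/\xi,\xi,\omega)$, minus its value at the center; the last
part of \eqref{eq:normal} follows from \eqref{eq:V}. Finally,
\eqref{eq:normal} shows that $|\alpha|$ cannot decrease as $x$ decreases
along an integral curve. Hence a curve tending to $R$ has $\alpha=0$.
\end{proof}

The rays $\cF_{I,q,z}$ and $\cF_{O,q,z}$ are the curves ending at the
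points of $R$ above $(q,z)$ with $\xi=-(1-|\eta|^2)^{1/2}$ and
$\xi=(1-|\eta|^2)^{1/2}$, respectively. We take $T$ so small that the
closure of each ray at $q$ lies in one of these coordinate patches. Near
such a ray $\cF=\{\alpha=0,\ p=0\}$, and $d\alpha_1,\dots,d\alpha_f,dp$ are
independent. The choice of $T$ is harmless, since regularity propagates
along rays in the interior.

\begin{lemma}\label{lem:arrive}
A bicharacteristic in $\Sigma\cap\{x>0\}$ which tends to $q\in\dH$ as
$t\uparrow t(q)$ ends in an incoming ray at $q$. The same holds for
$t\downarrow t(q)$ and outgoing rays.
\end{lemma}

\begin{proof}
Near the endpoint $H\sigma\ge c$, so
$c|t-t(q)|\le-\sigma\le Cx\le C'|t-t(q)|$. By \eqref{eq:sigma},
$|\lambda|=O(|t-t(q)|^2)$, that is, $\zeta=O(x)$. Then $Hz$ and $H\xi$ are
bounded, so the curve converges to a point of $R$ with $\xi<0$. Apply
Lemma~\ref{lem:radial}. The outgoing case is symmetric.
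\end{proof}

\begin{lemma}\label{lem:pi}
An integral curve of $V$ in $\{x=0,\ \zeta\ne0\}$ runs from a point of $R$
with $\xi=-c$ to one with $\xi=c$. Along it $w$, $\omega$ and
$c^2=\xi^2+|\zeta|^2$ are constant, and $z$ traces a geodesic of length
$\pi$.
\end{lemma}

\begin{proof}
By \eqref{eq:V}, $\xi=c\tanh cs$ and $|\zeta|=c/\cosh cs$, while $z$ moves
along a geodesic with speed $|\zeta|$. The integral of this speed over
$\RR$ is $\pi$.
\end{proof}

\begin{definition}\label{def:gbb}
A \emph{generalized broken bicharacteristic} is a continuous curve in
$\dot\Sigma$, parametrized by $t$, with three properties.
\begin{enumerate}
\item Where $x>0$ it is an integral curve of $H$.
\item If it lies in $\dH$ at time $t_0$, then $x>0$ for small
$|t-t_0|>0$.
\item If it lies in $\dG$ at time $t_0$, then $x$ and $(w,\eta)$ are
differentiable at $t_0$, with derivatives $0$ and
$\frac12H_{p_0}(w,\eta)$.
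\end{enumerate}
\end{definition}

These curves satisfy the inequality used as the definition in
\cite[\S7]{MVW}. Indeed, a function $F$ on $\dot\Sigma$ with smooth lift to
$\Sigma$ has the form $F_0(w,\eta)+O(x)$, so $HF$ is continuous on
$\Sigma$. By Lemma~\ref{lem:arrive} and (3), each one-sided derivative of
$F$ along the curve is the value of $HF$ at a point of $\Sigma$ above the
curve.

\section{Calculi}\label{sec:calculi}

We use the following standard facts; see \cite[Chapters 4, 9, 14]{Zw} and
\cite[\S\S18.1, 18.6, 26.1]{Ho}.
\begin{enumerate}
\item[(a)] For scalar or matrix symbols with uniformly bounded derivatives,
the Weyl quantizations $a^w(\cdot,hD)$ are uniformly bounded on $L^2$. They
compose by the usual asymptotic expansion and have microlocal parametrices
where they are elliptic. If $a=a^*\ge0$, the sharp G\aa rding inequality
$\ang{a^wv,v}\ge-Ch\|v\|^2$ holds. Symbols of type $(1,0)$ transform by the
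usual expansion under changes of coordinates.
\item[(b)] Let $\Delta_Z$ be the Hodge Laplacian of a fixed auxiliary
metric on $Z$, with norm $|\cdot|_0$. If $\vartheta\in\CIc(\RR)$, then
$\vartheta(h^2\Delta_Z)$ is a semiclassical pseudodifferential operator
with principal symbol $\vartheta=\vartheta(|\lambda|_0^2)$. Its lower order
terms are supported in $\supp\vartheta'$.
\item[(c)] A nonzero covector $\rho$ lies outside $\WF^s(v)$ if and only if
$\int_0^1h^{-2s}\|a^wv\|^2\,dh/h<\infty$ for all $a\in\CIc$ supported near
$\rho$, with $v$ cut off to a chart.
\item[(d)] In $M^\circ$, the set $\WF^s(v)\setminus\WF(\Box v)$ lies in
$\{p=0\}$ and is invariant under the flow of $H$ outside $\WF(\Box v)$.
\end{enumerate}

\subsection{The cylinder}

Work over a coordinate patch in $(x,w)$, keeping the whole fiber $Z$. Let
$\BB$ be the space of points $(x,w,z,\sigma,\omega,\lambda)$ with $x\ge0$.
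Since $\sigma$ is dual to $\log x$, a function $a\in\CIc(\BB)$ is a symbol
with bounded derivatives on the cylinder with coordinates $(\log x,w,z)$.
Let $\Opb(a)$ be its semiclassical quantization there, conjugated by
$x^{(f+1)/2}$ so as to act on $L^2(x^f\,dx\,dw\,dz)$. Here $dz$ is the
density of the auxiliary metric.

Suppose that $a=a(x,w,\sigma,\omega)$ is smooth and compactly supported in
these variables, and write
$a=\iint\check a(x,w;\ell,\sw)e^{i(\ell\sigma+\sw\cdot\omega)}\,d\ell\,d\sw$.
Up to $O(h^\infty)$, its conjugated Weyl quantization is
\begin{multline}\label{eq:flat}
a^\flat v=\iint\check a(e^{h\ell/2}x,w+h\sw/2;\ell,\sw)\,\beta(h\ell,h\sw)\\
\times e^{(f+1)h\ell/2}\,v(e^{h\ell}x,w+h\sw,z)\,d\ell\,d\sw ,
\end{multline}
where $\beta$ is a real even cutoff with small support, equal to one near
$0$. Set
\[
\nabla=(hD_x,\ hD_w,\ hx^{-1}D_z),\qquad \bv=(v,\nabla v).
\]
The values of $\bv$ are vectors $(\Xi_0,\Xi)$ with
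$\Xi=(\Xi_x,\Xi_w,\Xi_z)$, where $\Xi_z$ is a covector on $Z$. Define
\[
\sN_a(\Xi_0,\Xi)=(\Xi_0\,\pa_xa+\Xi_x\,\pa_\sigma a,\ \ \Xi_0\,\pa_wa,\ \
\Xi_z\,\pa_\sigma a).
\]

\begin{lemma}\label{lem:comm}
For real $a$ and $\vartheta$, the operator
$A=\vartheta(h^2\Delta_Z)\,a^\flat$ is symmetric, preserves
$\CIc(M^\circ)$, and satisfies
\[
\nabla Av=A\nabla v+\frac hi\Opb(\vartheta\sN_a)\bv+h^2A'\bv ,
\]
where $A'$ is uniformly bounded and microsupported in
$\supp(\vartheta a)$.
\end{lemma}

\begin{proof}
The factor $\vartheta(h^2\Delta_Z)$ commutes exactly with $a^\flat$ and,
because $d_Z\Delta_Z=\Delta_Zd_Z$, with $\nabla$. The first two claims can
be read off from \eqref{eq:flat}. For the third, differentiate
\eqref{eq:flat}. When $\pa_x$ or $x^{-1}\pa_z$ falls on $v$, the only
effect is an extra factor $e^{h\ell}$ in the integrand. When $\pa_x$ falls
on $\check a$, it brings a factor $e^{h\ell/2}$. Expand these factors by
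Taylor's formula, noting that $\ell\check a$ corresponds to $D_\sigma a$.
The remainders have the expected size, because $\check a$ decays rapidly
and the dilations in \eqref{eq:flat} are unitary.
\end{proof}

\subsection{The region $x\ge h^{1-1/k}$}\label{sec:S}

Fix an integer $k\ge2$ and put
\[
\mu=h^{1-1/k},\qquad \hbar=h/\mu=h^{1/k}.
\]
Now use local coordinates on $Z$ as well. Let $\cS$ be the class of
$h$-dependent functions $b$ on $\EE$ with two properties. They are
supported in a fixed compact set and in $\{x\ge c\mu\}$ for some $c>0$.
They remain uniformly bounded under repeated application of $x\pa_x$,
$\pa_w$, $\pa_z$, $\pa_\xi$, $\pa_\omega$, $\pa_\zeta$.

Such a $b$ is a function on $T^*M^\circ$. Let $\Op(b)$ be its ordinary Weyl
quantization with parameter $h$ in the coordinates $(x,w,z)$, acting on
$L^2(dx\,dw\,dz)$. The dilation $(x,w)=\mu(\tilde x,\tilde w)$ turns it
into the Weyl quantization, with parameter $\hbar$, of
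\[
b(\mu\tilde x,\mu\tilde w,z,\xi,\omega,\tilde\zeta/\tilde x).
\]
Since $\tilde x\ge c$ on its support, this symbol has bounded derivatives
and is of type $(1,0)$ in $(z,\tilde\zeta)$. So (a) applies, including
changes of the coordinates $z$, and $O(\hbar^\infty)=O(h^\infty)$. We cut
kernels off to a compact set in $x\ge c\mu/2$, and neglect operators of
norm $O(h^\infty)$.

In the composition formula, each pair of conjugate derivatives costs at
most a factor $x^{-1}$. Thus for symbols in $x^l\cS$ and $x^{l'}\cS$ the
$j$th term lies in $(h/x)^jx^{l+l'}\cS$, and $h/x=O(\hbar)$ on its
support. Finally,
\[
P=h^2\Box\quad\text{has Weyl symbol}\quad p+(h/x)\,p_1 ,
\]
where $p_1$ is a polynomial in $h/x$ with coefficients smooth on $\EE$ and
independent of $k$.

\section{Domains and wavefront sets}\label{sec:domains}

An admissible solution can be written as
\begin{equation}\label{eq:reduce}
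u=(1+D_t^2)^N\tilde u,\qquad \tilde u=(1+\Delta)^{-N}u .
\end{equation}
For large $N$ the solution $\tilde u$ has \emph{finite energy}, meaning
that it lies in $\mathcal C(\RR;\dom_1)\cap\mathcal C^1(\RR;L^2)$.

Let $u$ have finite energy. Then $\bu$ is locally bounded in
$L^2(x^f\,dx\,dw\,dz)$, uniformly in $h$. Write
$dg=\sj\,x^f\,dx\,dy\,dz$, where $\sj$ is smooth and positive, and let
$\sP(x,w,z)$ be the real symmetric matrix of the quadratic form $\sj p$ in
$(\xi,\omega,\zeta)$. The weak form of the equation is
\begin{equation}\label{eq:weak}
\ang{\sP\nabla u,\nabla v}=0 .
\end{equation}
It holds for compactly supported $v$ in the closure of $\CIc(M^\circ)$
under the norm $\|\bv\|$. By the definition of the Friedrichs extension,
the product of $u$ with a cutoff in $(x,w)$ lies in this closure. By
Lemma~\ref{lem:comm}, so does $Au$.

\begin{definition}\label{def:W}
For $u$ of finite energy, a point of $\BB$ with $\tau<0$ lies outside
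$W^s(u)$ if
\[
\int_0^1h^{-2s}\|\Opb(a)\bu\|^2\,\frac{dh}h<\infty
\]
for all $a\in\CIc(\BB)$ supported in some neighborhood of the point. The
set $W^\infty(u)$ is the closure of $\bigcup_sW^s(u)$. For admissible $u$,
put $W^s(u)=W^{s+2N}(\tilde u)$.
\end{definition}

The choice of $N$ is irrelevant, since $1+D_t^2$ is elliptic where
$\tau\neq0$. The set $W^s$ is closed, and it is conic, as one sees by
rescaling $h$. By (a) it is invariant under changes of the coordinates $y$
and of the trivialization, and it suffices to test with one elliptic
symbol. By (c) it equals $\WF^s(u)$ over $x>0$. For $u$ of finite energy
it is empty when $s<0$.

For $F\in\mathcal E'(M^\circ)$ let
\[
EF(t)=\int\frac{\sin(t-t')\sqrt\Delta}{\sqrt\Delta}\,F(t')\,dt' .
\]
Then $E^*=-E$ and $E=E_+-E_-$. Here $\Box E_\pm F=F$, with $E_+F$ vanishing
before, and $E_-F$ after, the times occurring in $\supp F$.

\begin{lemma}\label{lem:E}
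The operator $E$ maps $H^{m-1}_\comp(M^\circ)$ continuously to
$H^m_\loc(M^\circ)$, and $EF$ is an admissible solution.
\end{lemma}

\begin{proof}
Cauchy data in $\dom_m\times\dom_{m-1}$ give a solution in
$H^m_\loc(M^\circ)$. This is clear for $m=0$. It follows for even integers
by applying powers of $1+\Delta$ and interior elliptic regularity, and for
all $m$ by interpolation. The adjoint of this map, with $1-m$ in place of
$m$, sends $F\in H^{m-1}_\comp$ to
$(\pa_tEF(0),-EF(0))\in\dom_{m-1}\times\dom_m$.
\end{proof}

\section{Law of reflection}\label{sec:reflection}

By \eqref{eq:reduce} we may assume in this section that $u$ has finite
energy.

\subsection{Three identities}

We regard $\sP$ as a Hermitian form in $(\Xi_0,\Xi)$, and introduce two
more:
\begin{align*}
\sR&=|\Xi_w-\omega\Xi_0|^2+|x\Xi_x-\sigma\Xi_0|^2
+|x\Xi_z-\lambda\Xi_0|_0^2,\\
\sQ_a&=2\Re\,\sP\Xi\cdot\overline{\sN_a(\Xi_0,\Xi)}
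-(\pa_\sigma a\,x\pa_x\sP+\pa_\omega a\cdot\pa_w\sP)\Xi\cdot\overline\Xi .
\end{align*}
Note that $\sQ_a$ is linear in $da$. For a matrix symbol $\sK$ write
$\form\sK=\ang{\Opb(\sK)\bu,\bu}$. The relation $\simeq$ means equality up
to
\[
O(h)\|\Opb(a')\bu\|^2+O(h^\infty),
\]
where $a'$ is any symbol equal to one near the supports of the symbols
involved.

\begin{lemma}\label{lem:three}
For real, compactly supported $a(x,w,\sigma,\omega)$ and
$\vartheta(|\lambda|_0^2)$,
\[
\form{\vartheta^2a^2\sP}\simeq0,\qquad
\form{\vartheta^2a^2\sR}\simeq0,\qquad
\form{\vartheta^2\sQ_a+e}\simeq0,
\]
where $e$ is supported in $\supp a\cap\supp\vartheta'$.
\end{lemma}

\begin{proof}
The first relation is \eqref{eq:weak} with
$v=\vartheta^2(h^2\Delta_Z)(a^2)^\flat u$. For the second, note that
$\sR=L^*L$, where $L$ is the principal symbol of a differential operator on
the cylinder that annihilates $\bu$ by the definition of $\nabla$.

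For the third, take $v=Au$ with $A=\vartheta^2(h^2\Delta_Z)a^\flat$. Apply
Lemma~\ref{lem:comm} and take $2/h$ times the imaginary part of
\eqref{eq:weak}. Since $A$ and $\sP$ are symmetric, the result is
\[
\frac1{ih}\ang{[A,\sP]\nabla u,\nabla u}
+2\Re\ang{\sP\nabla u,\Opb(\vartheta^2\sN_a)\bu}\simeq0 .
\]
By (b), outside $\supp\vartheta'$ the principal symbol of $(ih)^{-1}[A,\sP]$
is $-\vartheta^2(\pa_\sigma a\,x\pa_x\sP+\pa_\omega a\cdot\pa_w\sP)$.
\end{proof}

We shall combine these with two elementary remarks. First, a form that is
positive definite on the kernel of a nonnegative form becomes positive
definite on adding a large multiple of the latter. One multiple serves for
a compact set of parameters. Second, if $\sK$ is positive definite on
$\supp c$, then
\begin{equation}\label{eq:pos}
\|\Opb(c)\bu\|^2\le C\Re\form{c^2\sK}
\end{equation}
up to errors of the above kind. To see this, take the square root of
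$C\sK-1$.

\subsection{Ellipticity}\label{sec:elliptic}

Write $\Xi'=(\Xi_x,\Xi_z)$. At $x=0$ the matrix $\sP$ is block diagonal,
and
\begin{equation}\label{eq:kerR}
\sP=\sj\,\bigl(|\Xi'|^2+p_0|\Xi_0|^2\bigr)\quad\text{on }\ker\sR .
\end{equation}
Moreover $\Xi_w=\omega\Xi_0$ on $\ker\sR$, and $\Xi_0=0$ there unless
$\sigma=\lambda=0$.

\begin{proposition}\label{prop:elliptic}
Over $x=0$ we have $W^\infty(u)\subset\{\sigma=0,\ \lambda=0,\ p_0\le0\}$.
\end{proposition}

\begin{proof}
At any other point, \eqref{eq:kerR} shows that $\sP+\kappa\sR$ is positive
definite for large $\kappa$. This remains true on a neighborhood $O$
defined by conditions on $(x,w,\sigma,\omega)$ and $|\lambda|_0$ alone. If
$\vartheta a$ is supported in $O$, then Lemma~\ref{lem:three} and
\eqref{eq:pos} give $\|\Opb(\vartheta a)\bu\|^2\simeq0$. Hence
$W^s\cap O=\emptyset$ implies $W^{s+1/2}\cap O=\emptyset$, and we may start
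from any $s<0$.
\end{proof}

Together with (d), this shows that $|\lambda|\le Cx|\tau|$ locally on
$W^s(u)$. It also shows that, once $z$ is forgotten over the boundary,
$W^s(u)\cap\{\tau=-1\}$ becomes a closed subset of $\dot\Sigma$. This
subset is $\WFb^s(u)$.

\begin{remark}
The following comparison is not used below. In \cite[\S6]{MVW}, for $f>1$,
one asks whether b-pseudodifferential operators of order $s-1$ map $u$ into
the form domain. This differs from testing $\bu$ by commutator terms, which
are b-operators applied to $x^{-1}u$. Hardy's inequality, applied to $Au$
with $A$ as in Lemma~\ref{lem:comm}, controls these terms. So the two
definitions give the same subset of $\dot\Sigma$.
\end{remark}

\subsection{Local extrema}

Fix $\chi\in\mathcal C^\infty(\RR)$ which vanishes on $(-\infty,0]$ and has
$\chi'(s)=e^{-1/s}$ for $s>0$.

\begin{proposition}\label{prop:extremum}
Let $q\in\WFb^s(u)$.
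\begin{enumerate}
\item If $q\in\dH$, the restriction of $\sigma$ to $\WFb^s(u)$ has no local
extremum at $q$.
\item If $q\in\dG$, and the restriction to $\WFb^s(u)$ of a smooth function
$\phi(x,w,\eta)$ has a local maximum at $q$, then $H_{p_0}\phi(q)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose otherwise. In case (1), let $\phi=\pm\sigma$ have a local maximum.
Regard $q$ as a point in the variables $(x,w,\sigma,\omega)$, and let $d$
be the Euclidean distance from it. Extend $\phi$ to be homogeneous of
degree zero in $(\sigma,\omega)$, and subtract $\phi(q)+d^2$. Then
$\phi(q)=0$, and
\begin{equation}\label{eq:max}
\phi\le-d^2\quad\text{on }W^s\text{ for small }d .
\end{equation}

We examine $\sQ_\phi$ on $\ker\sR$ at $q$, for $\lambda=0$ and any $z$. In
case (1), $\pm\sQ_\phi=2\sj|\Xi'|^2$ and $p_0<0$. By \eqref{eq:kerR},
$\pm\sQ_\phi-\sP$ is positive definite on $\ker\sR$. In case (2), $p_0=0$,
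so $\sP$ is nonnegative on $\ker\sR$ and vanishes only on the line
$\Xi'=0$. On that line
\[
\sQ_\phi=|\Xi_0|^2H_{\sj p_0}\phi=\sj\,|\Xi_0|^2H_{p_0}\phi ,
\]
which is definite, with a sign independent of $z$. In both cases,
therefore, some combination
\[
\sK=\pm\sQ_\phi+\kappa\sP+\kappa'\sR
\]
with constant coefficients is positive definite at $q$, for $\lambda=0$
and all $z$.

Choose $\vartheta$, equal to one near $0$ and with small support, and then
choose $\delta>0$ small. We may arrange that on $\{d\le2\delta\}$ the
inequality \eqref{eq:max} holds, $\sK$ is positive definite on
$\supp\vartheta$, and $\vartheta=1$ near $W^s$. Let $\beta$ be a cutoff
supported in $d<2\delta$ and equal to one for $d\le\delta$. For
$0<\ep<\delta^2$ put
\[
a=\beta^2\chi(\phi+\ep),\qquad c=\beta\sqrt{\chi'(\phi+\ep)} .
\]
Then $\sQ_a-c^2\sQ_\phi$ is supported where $d\ge\delta$ and
$\phi\ge-\ep$, which is outside $W^s$ by \eqref{eq:max}. Apply the third
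identity of Lemma~\ref{lem:three} to $a$ and the first two to $c$. With
\eqref{eq:pos} this gives
\[
\|\Opb(\vartheta c)\bu\|^2\le C\|\Opb(e')\bu\|^2+Ch\|\Opb(a')\bu\|^2
+O(h^\infty),
\]
where $\supp e'$ misses $W^s$ and $a'$ is supported arbitrarily close to
$\supp(\vartheta a)$.

Let $O_\ep=\{d<2\delta,\ \phi>-\ep\}$. The symbol $\vartheta c$ is nonzero
on $O_\ep\cap W^s$. So if $W^{s'}$ misses $O_{\ep'}$ for some $\ep'>\ep$,
then $W^{\min(s,s'+1/2)}$ misses $O_\ep$. Start with $s'<0$ and iterate,
keeping $\ep>\delta^2/2$. We find that $W^s$ misses $O_{\delta^2/2}$,
contrary to $q\in\WFb^s(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
If an outgoing ray at $q$ meets $\WF^s(u)$, it is contained in $\WF^s(u)$,
and so $q\in\WFb^s(u)$. It therefore suffices to prove the following.
\begin{equation}\label{eq:rays}
\begin{gathered}
\text{If $q\in\dH\cap\WFb^s(u)$, then $\WF^s(u)$ contains}\\
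\text{an incoming ray and an outgoing ray at $q$.}
\end{gathered}
\end{equation}
By Proposition~\ref{prop:extremum} there are points $q_n\to q$ in
$\WFb^s(u)$ with $\sigma<0$, and hence with $x>0$. Follow the
bicharacteristic through $q_n$ backward. Since $x$, $w$ and $\eta$ move
with bounded speed, it stays for a fixed time in the region where
$H\sigma\ge c$. Thus $Cx\ge-\sigma\ge c\,(t(q_n)-t)$, and it does not reach
the boundary during that time. By (d) it lies in $\WF^s(u)$. A subsequence
converges to a bicharacteristic in $\WF^s(u)$, which tends to $q$ as
$t\uparrow t(q)$. By Lemma~\ref{lem:arrive} the limit is an incoming ray.
Points with $\sigma>0$ give an outgoing ray in the same way.
\end{proof}

\subsection{Glancing points}\label{sec:gbb}

\begin{proof}[Proof of Theorem~\ref{thm:gbb}]
We construct a generalized broken bicharacteristic in $\WFb^s(u)$ which
starts at a given point $q_0$ and runs forward for a short time. The
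backward construction is the same. This suffices, because $\WFb^s(u)$ is
closed and such curves can be concatenated. By (d) we may assume that
$q_0$ lies over the boundary.

Let $e$ embed $T^*Z$ in a Euclidean space. The map
\[
\iota=(w,\eta,x,\sigma,x\,e(z,\zeta))
\]
embeds a compact neighborhood of $q_0$ in $\dot\Sigma$ topologically, and
is a smooth embedding where $x>0$. The velocity $H\iota$ is continuous on
$\Sigma$. At every point above a given point of $\dG$ it equals
$(\frac12H_{p_0}(w,\eta),0,0,0)$. Let $S$ be the image under $\iota$ of the
part of $\WFb^s(u)$ in this neighborhood.

Let $\mathsf y$ be close to $\iota(q_0)$, and let $\iota(q)$ be a nearest
point of $S$. We claim that some $\rho\in\Sigma$ above $q$ satisfies
\begin{equation}\label{eq:aim}
(\mathsf y-\iota(q))\cdot H\iota(\rho)\le0 .
\end{equation}
If $q$ is interior or hyperbolic, then by (d) or \eqref{eq:rays} a
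bicharacteristic leaves $q$ within $\WFb^s(u)$. The distance to $\mathsf y$
along it is smallest at the start, which gives \eqref{eq:aim}. If $q$ is
glancing, write $-|\mathsf y-\iota|^2=\phi_0(w,\eta)+O(x)$. For large $C$
the function $\phi_0-Cx$ has a local maximum on $\WFb^s(u)$ at $q$. By
Proposition~\ref{prop:extremum}, $H_{p_0}\phi_0(q)=0$, so \eqref{eq:aim}
holds with equality.

Now form the polygon with vertices $\mathsf y_0=\iota(q_0)$ and
$\mathsf y_{j+1}=\mathsf y_j+\delta H\iota(\rho_j)$, where $\rho_j$
satisfies \eqref{eq:aim} for $\mathsf y_j$. Each step takes time $\delta$
and increases the squared distance to $S$ by at most $C\delta^2$. So on a
fixed short time interval the polygon stays within $C\delta^{1/2}$ of $S$.
As $\delta\to0$, a subsequence converges to a Lipschitz curve
$\iota(\gamma(t))$ in $S$.

By the continuity of $H\iota$, the difference quotients of this curve at
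$t_0$ accumulate only in the convex hull of the velocities $H\iota(\rho)$
with $\rho$ above $\gamma(t_0)$. At interior and glancing points there is
just one such velocity, which gives (1) and (3) of
Definition~\ref{def:gbb}. At a hyperbolic point they all have
$H\sigma=1-|\eta|^2>0$. Hence $\sigma\ne0$, and so $x>0$, at nearby times.
This is (2).
\end{proof}

\section{Edge propagation}\label{sec:transport}

We now use the calculus of \S\ref{sec:S}, with $k$ fixed. Let $U=U_h$ be a
family of vector-valued functions whose local $L^2$ norms in $x\ge c\mu$
are polynomially bounded in $1/h$.

We say that $U$ is \emph{bounded} on an open set $O\subset\EE$ if
$\|\Op(b)U\|=O(1)$ for every $b\in\cS$ supported in a compact subset of
$O$. Let $\Gamma(U)$ be the complement of the largest such set. It is
closed and does not depend on the coordinates $z$. We say that $U$ is
\emph{bounded at the inner scale} if $\|\Op(b)U\|=O(1)$ for every $b\in\cS$
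supported in a set $\{x\le C\mu\}$.

Throughout this section we make two assumptions. First, for some
$l\in\RR$, the family $x^lU$ is bounded at the inner scale; we write
$\Gamma=\Gamma(x^lU)$. Second, for a matrix symbol $\sfc\in\cS$,
\begin{equation}\label{eq:system}
PU=(h/x)\Op(\sfc)U+O(h^\infty)
\end{equation}
microlocally in the part $x\ge\mu$ of the region considered. All regions
will lie in a fixed compact subset of $\EE$, covered by finitely many
charts. Let $C_0$ be an upper bound there for $1+|Hx|+|p_1|$ when $x\ge h$.
It does not depend on $k$.

\begin{lemma}\label{lem:transport}
Let $\Omega$ be an open, relatively compact subset of a chart of $\EE$. Let
$\phi$ and $\psi$ be real and smooth near $\overline\Omega$, with
\begin{equation}\label{eq:damp}
V\phi\le0,\qquad l\,Hx+V\psi\le-\|\sfc\|-C_0\quad\text{on }\overline\Omega .
\end{equation}
If $\Gamma$ misses $\pa\Omega\cap\{\phi\ge0\}$, then it misses
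$\Omega\cap\{\phi>0\}$.
\end{lemma}

Here $\pa\Omega$ is the boundary relative to $\EE$, so $\Omega$ may contain
points with $x=0$.

\begin{proof}
Choose $\beta\in\CIc(\Omega)$ equal to one near the compact set
$\Gamma\cap\overline\Omega\cap\{\phi\ge0\}$. Let $\beta_1$ vanish on
$(-\infty,2]$ and equal one on $[3,\infty)$. For $\ep>0$ put
\[
b=\beta\,\beta_1(x/\mu)\,\chi(\phi-\ep)\,x^le^\psi\in x^l\cS .
\]
Pair \eqref{eq:system} with $\Op(xb^2)U$ and take $2/h$ times the imaginary
part. For any $b'\in\cS$ equal to one near $\supp b$, this gives
\begin{gather*}
\ang{\Op(a)U,U}=O(\hbar)\|\Op(b')x^lU\|^2+O(h^\infty),\\
a=H_p(xb^2)+2b^2\Im(p_1-\sfc).
\end{gather*}
Since $H_p(xb^2)=2b^2Hx+2V(b^2)$, the inequalities \eqref{eq:damp} imply
$a\le-b^2+e$. Here $e\in x^{2l}\cS$ collects the terms in which $V$ falls
on $\beta$ or on $\beta_1$. These are supported outside $\Gamma$ or in
$x\le3\mu$, so $\ang{\Op(e)U,U}=O(1)$. The sharp G\aa rding inequality,
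applied to $\Op(b')x^lU$, now yields
\[
\|\Op(b)U\|^2\le C+C\hbar\,\|\Op(b')x^lU\|^2 .
\]
Suppose that $\hbar^{j/2}x^lU$ is bounded on $\Omega\cap\{\phi>\ep'\}$,
where $j\ge1$ and $\ep'<\ep$. Then $\hbar^{(j-1)/2}x^lU$ is bounded on
$\Omega\cap\{\phi>\ep\}$. Indeed, $x^{-l}b$ is elliptic on this set except
outside $\Gamma$ or at the inner scale, where boundedness is already known.
The supposition holds for large $j$ because $U$ is polynomially bounded.
Finitely many steps reach $j=0$, with $\ep$ as small as we wish.
\end{proof}

\begin{corollary}\label{cor:flow}
The complement of $\Gamma$ is invariant under the forward flow of $V$,
whatever $l$ and $\sfc$ may be.
\end{corollary}

\begin{proof}
Where $V\neq0$, take coordinates $(s,\theta)$ with $V=\pa_s$, and suppose
that $(0,0)\notin\Gamma$. Apply the lemma with
\[
\Omega=\{0<s<2s_1,\ |\theta|<2\delta\},\quad
\phi=1-s/s_1-|\theta|^2/\delta^2,\quad\psi=-Ns,
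\]
for $\delta$ small and $N$ large. It gives $(s,0)\notin\Gamma$ for
$0<s<s_1$. Finitely many such boxes cover any compact segment of a
nonconstant integral curve.
\end{proof}

\begin{corollary}\label{cor:radial}
Let $\rho\in R$, and suppose that $l\xi\le-\|\sfc\|-C_0-1$ near $\rho$.
Suppose also that, near $\rho$, the set $\Gamma$ misses
\[
\{\alpha=0,\ x>0\}\ \text{ if }\xi(\rho)<0,\qquad
\{x=0,\ \alpha\ne0\}\ \text{ if }\xi(\rho)>0 .
\]
Then $\rho\notin\Gamma$.
\end{corollary}

\begin{proof}
In the coordinates of Lemma~\ref{lem:radial}, take
$\Omega=\{x<\delta^2,\ |\alpha|<\delta,\ |\theta|<2\delta\}$ and $\psi=0$.
For $N\ge3$ put
\[
\phi=\begin{cases}
\delta^2-|\theta|^2+x-N|\alpha|^2&\text{if }\xi(\rho)<0,\\
\delta^2-|\theta|^2-Nx+|\alpha|^2&\text{if }\xi(\rho)>0.
\end{cases}
\]
By \eqref{eq:normal}, $V\phi\le(C\delta-c)(x+|\alpha|^2)$ with constants
independent of $N$. So \eqref{eq:damp} holds if $\delta$ is small. The set
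$\pa\Omega\cap\{\phi\ge0\}$ lies in $\{x=\delta^2\}$ in the first case and
in $\{|\alpha|=\delta\}$ in the second. As $N\to\infty$ it shrinks to a
compact subset of the set that $\Gamma$ is assumed to miss. Hence
Lemma~\ref{lem:transport} applies for large $N$, and $\phi(\rho)>0$.
\end{proof}

\section{Coisotropic regularity}\label{sec:coiso}

\begin{theorem}\label{thm:coiso}
Let $v$ be admissible, $q\in\dH$ and $z\in Z$. Suppose that
$\cF_{I,q,z'}\cap\WF(v)=\emptyset$ for every $z'$ geometrically related to
$z$. If $\rho\in\cF_{O,q,z}\setminus\WF^m(v)$, then
\[
\rho\notin\WF^{m'}(A_1\cdots A_jv)
\]
for all $m'<m$, all $j$, and all $A_1,\dots,A_j\in\cM$. The same holds with
$I$ and $O$ interchanged.
\end{theorem}

\begin{proof}
The last assertion follows from the rest by time reversal and complex
conjugation. Let $e_j$ be the supremum of the numbers $e$ with the
following property: for every product $A$ of at most $j$ elements of $\cM$,
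we have $\|\Op(b)Av\|=O(h^e)$ for all $b$ supported sufficiently near
$\rho$. Then $e_0\ge m$, and by (c) it suffices to show that $e_j\ge m$ for
all $j$.

Steps 1--3 show that $\inf_je_j>-\infty$. For this purpose we may assume
that $v$ has finite energy. Indeed, commuting the factor $(1+D_t^2)^N$ in
\eqref{eq:reduce} through a product lowers the $e_j$ by at most $2N$. Let
$\rho_O\in R$ be the endpoint of $\cF_{O,q,z}$, and let $k$ be large.

\smallskip
\emph{Step 1: from the incoming rays across the fiber.}
Put $N_0=f/2+1$ and
\[
v_k=h^{N_0}(x/h)^kv .
\]
The local norm of $v$ in $L^2(dx\,dw\,dz)$ over $x\ge c\mu$ is
$O(h^{-f/2})$, and $(\mu/h)^k=h^{-1}$. So $v_k$ is bounded at the inner
scale. Also $\Gamma(v_k)\subset\WF(v)$ in $x>0$. We apply
\S\ref{sec:transport} with $U=h^{N_0-k}v$, $l=k$ and $\sfc=0$.

Let $z'$ be related to $z$, and let $\rho_I$ be the endpoint of
$\cF_{I,q,z'}$. The curves in $\{\alpha=0\}$ that end near $\rho_I$ pass
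close to a fixed interior point of this ray, near which $v$ is microlocally
smooth. By Corollary~\ref{cor:flow}, they miss $\Gamma(v_k)$ from there on
while $x>0$. Since $k$ is large and $\xi(\rho_I)<0$,
Corollary~\ref{cor:radial} gives $\rho_I\notin\Gamma(v_k)$.

The points $\rho_I$ obtained in this way form a compact set. By
Lemma~\ref{lem:pi}, a point near $\rho_O$ with $x=0$ and $\zeta\neq0$ flows
backward into any given neighborhood of that set. By
Corollary~\ref{cor:flow} again,
\begin{equation}\label{eq:step1}
\Gamma(v_k)\text{ misses }\{x=0,\ \alpha\ne0\}\text{ near }\rho_O .
\end{equation}

\emph{Step 2: out along the ray.}
Take $\alpha$ from Lemma~\ref{lem:radial} at $\rho_O$. The leading terms in
\eqref{eq:normal} cancel in the product $x\alpha$, so that
\begin{equation}\label{eq:conserved}
V(x\alpha_i)=\sum_nc_{in}\,x\alpha_n,\qquad c_{in}(\rho_O)=0 ,
\end{equation}
with smooth $c_{in}$. Let $\beta\in\cS$ equal one on the part $x\ge\mu/2$
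of a neighborhood of the segment from $\rho_O$ to $\rho$. Put
\[
L_i=\Op(\beta\,x\alpha_i/h)\in\Op((x/h)\cS),\qquad i=1,\dots,f.
\]
Microlocally on the part $x\ge\mu$ of this neighborhood,
\eqref{eq:conserved} gives
\[
[P,L_i]=(h/x)\Bigl(\sum_nC_{in}L_n+C_i\Bigr),\qquad
C_{in},\,C_i\in\Op(\cS),
\]
where $C_{in}$ has symbol $-2\sqrt{-1}\,c_{in}$. Moreover, commuting $L_i$
with an element of $(h/x)\Op(\cS)$ gives another such element. For a word
$J=(i_1,\dots,i_j)$ let $L_J=L_{i_1}\cdots L_{i_j}$. Since $Pv=0$,
induction on the length $|J|$ gives
\begin{equation}\label{eq:words}
PL_Jv=(h/x)\sum_{|J'|\le|J|}C_{JJ'}L_{J'}v,\qquad C_{JJ'}\in\Op(\cS).
\end{equation}
When $|J'|=|J|$, the operator $C_{JJ'}$ is a sum of operators $C_{in}$, so
its symbol is small near $\rho_O$.

Choose $N_1$, independent of $k$, with $N_1\xi(\rho_O)>C_0+2$. For a small
constant $\gamma>0$ put
\[
U=h^{N_0+N_1}\bigl(\gamma^{|J|}L_Jv\bigr)_{|J|\le k}.
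\]
By \eqref{eq:words}, $U$ solves a system \eqref{eq:system}. The entries
with $|J'|<|J|$ carry a positive power of $\gamma$, so $\|\sfc\|\le1$ near
$\rho_O$ once $\gamma$ is small. Now $x^{-N_1}U$ is obtained from $v_k$ by
applying operators in $\Op(\cS)$. It is therefore bounded at the inner
scale, and $\Gamma(x^{-N_1}U)\subset\Gamma(v_k)$. By \eqref{eq:step1} and
Corollary~\ref{cor:radial} with $l=-N_1$, it is bounded near $\rho_O$. By
Corollary~\ref{cor:flow} it is bounded near $\rho$. Thus
\begin{equation}\label{eq:step2}
L_Jv=O(h^{-N_0-N_1})\quad\text{near }\rho,\qquad|J|\le k .
\end{equation}

\emph{Step 3: general elements of $\cM$.}
Near $\rho$, a symbol vanishing on $\cF$ is a smooth combination of the
$\alpha_i$ and $p$. So, microlocally near $\rho$, each element of $\cM$ is
a combination of the $L_i$, $h^{-1}P$ and the identity, with coefficients
in $\Op(\cS)$. Its commutator with such a coefficient is again in
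$\Op(\cS)$, and $h^{-1}PL_Jv$ is given by \eqref{eq:words}. By induction,
a product of $j$ elements of $\cM$ applied to $v$ is a combination of the
$L_Jv$ with $|J|\le j$. As $k$ is arbitrary, \eqref{eq:step2} gives
$e_j\ge-N_0-N_1$ for all $j$.

\smallskip
\emph{Step 4: removing the loss.}
Let $A$ be a product of at most $j$ elements of $\cM$, and let $B=\Op(b)$
with $b$ supported near $\rho$. In
\[
\|BAv\|^2=\ang{A^*B^*BAv,v}
\]
commute $B^*B$ to the left. Since $\cM$ is closed under adjoints, we obtain
finitely many terms $\ang{B'A'v,v}$. In each, $A'$ is a product of at most
$2j$ elements of $\cM$, and $B'\in\Op(\cS)$ is microsupported in $\supp b$.
The Cauchy--Schwarz inequality gives $2e_j\ge e_{2j}+e_0$. The sequence
$e_j$ is nonincreasing and bounded below, so letting $j\to\infty$ shows
that $\inf_je_j\ge e_0\ge m$.
\end{proof}

\section{Geometric theorem}\label{sec:geom}

We first take the adjoint of Theorem~\ref{thm:coiso}.

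\begin{lemma}\label{lem:dual}
Let $\rho\in\cF_{O,q,z}$ and $\rho'\in\cF_{I,q,z'}$, where $z$ and $z'$ are
not geometrically related. Let $r<s$, and let $A$ be a product of elements
of $\cM$. Then $\rho'$ has a conic neighborhood $O$ such that
\[
G\in H^{s-1}_\comp(M^\circ),\ \WF(G)\subset O\ \Longrightarrow\
\rho\notin\WF^r(EAG).
\]
\end{lemma}

\begin{proof}
Choose a pseudodifferential operator $B$ of order zero, elliptic at $\rho$,
whose kernel is compactly supported in a chart within $t(q)<t<t(q)+T$. We
may arrange that $\WF'(B)$ misses the outgoing rays $\cF_{O,q,z''}$ with
$z''$ related to $z'$, since these $z''$ form a compact set not containing
$z$.

For $\varphi\in H^{-r}$ on the chart, let $v=EB^*\varphi$. By
Lemma~\ref{lem:E}, $v$ is admissible and lies in $H^{1-r}_\loc$. Just after
time $t(q)$ it equals $-E_-B^*\varphi$, so by (d) it has no wavefront set
on those outgoing rays. Since $1-s<1-r$, Theorem~\ref{thm:coiso} with $I$
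and $O$ interchanged gives $\rho'\notin\WF^{1-s}(A^*v)$.

Let $Q_n$ be operators of order zero with compactly supported kernels. Take
each to be microlocally the identity near $\rho'$, with $\WF'(Q_n)$
shrinking to the direction of $\rho'$. The sets
\[
\{\varphi:\ \|Q_nA^*EB^*\varphi\|_{H^{1-s}}\le n'\},\qquad n,n'=1,2,\dots,
\]
are closed, and we have just shown that they cover $H^{-r}$. By Baire's
theorem, $Q_nA^*EB^*$ is bounded from $H^{-r}$ to $H^{1-s}$ for some $n$.
Its adjoint $-BEAQ_n^*$ is then bounded from $H^{s-1}$ to $H^r$. Take for
$O$ a conic neighborhood on which $Q_n$ is microlocally the identity. Then
$G-Q_n^*G\in\CIc(M^\circ)$, and so $BEAG\in H^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
Fix $\rho\in\cF_{O,q,z}$ and $r<s$. Let $\beta(t)$ rise smoothly from $0$
to $1$ within a compact subinterval $\mathcal I$ of $(t(q)-T,t(q))$, and
put $F=\Box(\beta u)=[\Box,\beta]u$. We claim that each point $\rho'$ of
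the compact set $\dF_{I,q}\cap\{t\in\mathcal I\}$ has a conic neighborhood
such that
\begin{equation}\label{eq:piece}
\rho\notin\WF^r(EQF)
\end{equation}
for every $Q$ of order zero with compactly supported kernel and with
$\WF'(Q)$ in that neighborhood.

Let $\rho'\in\cF_{I,q,z'}$. If $z'$ is related to $z$, then $u$ is
microlocally in $H^s$ near $\rho'$. So $QF\in H^{s-1}_\comp$, and
\eqref{eq:piece} follows from Lemma~\ref{lem:E}.

If $z'$ is not related to $z$, use nonfocusing to write $u$ near $\rho'$ as
a finite sum of terms $AG$. Here $A$ is a product of elements of $\cM$ and
$G\in H^s_\loc$. Commute the first order operator $Q[\Box,\beta]$ to the
right through the factors of $A$. Modulo $\CIc(M^\circ)$, this expresses
$QF$ as a finite sum of terms $A'G'$, with $G'\in H^{s-1}_\comp$ and
$\WF(G')\subset\WF'(Q)$. Each $A'$ is obtained by deleting factors from
some $A$, so the $A'$ form a finite list independent of $Q$.
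Lemma~\ref{lem:dual} now gives \eqref{eq:piece}.

Choose finitely many such operators $Q_j$, with kernels supported in
$t(q)-T<t<t(q)$, whose sum is microlocally the identity near
$\dF_{I,q}\cap\{t\in\mathcal I\}$. Then
\[
u'=u-\sum_jEQ_jF
\]
is an admissible solution. Near time $t(q)$ it equals
$\beta u-\sum_jE_+Q_jF$. The latter vanishes near time $t(q)-T$, and its
image under $\Box$ is $F-\sum_jQ_jF$, which has no wavefront set on
$\dF_{I,q}$. By (d), $\WF(u')$ misses $\dF_{I,q}$. Theorem~\ref{thm:diff}
then gives $\rho\notin\WF(u')$, and together with \eqref{eq:piece} this
proves that $\rho\notin\WF^r(u)$.
\end{proof}

\end{document}
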